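# Gaussian Fluctuations of Principal Subspaces of High-dimensional Sample Covariance Matrices without Eigengaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k$ be the projection onto the $k$ leading eigenvectors of an $n\times n$ sample covariance matrix formed from $N\asymp n$ observations. We prove that $\operatorname{tr}P_kB$ is asymptotically normal for every non-scalar deterministic symmetric matrix $B$ when the cut $k$ lies inside the bulk of the spectrum, where there is no eigengap. The population covariance is an arbitrary well-conditioned matrix and the coordinates may be dependent. For independent components, $4+\varepsilon$ moments suffice. The mean and variance are explicit, and the variance has exact order $N^{-1}\|B-n^{-1}(\operatorname{tr}B)I\|_F^2$. With more moments we obtain a Donsker theorem in $k$, a sharp maximal inequality, and a Gaussian sheet limit for the overlaps between sample and population eigenvectors. These results extend the theory of generalized linear spectral statistics to discontinuous test functions, and they give the limiting distributions of the standard losses of principal component analysis with proportionally many components.

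**MSC.** Primary 62H25, 60B20; secondary 60F05, 60F17.

**Keywords.** Sample covariance matrix, principal subspaces, generalized linear spectral statistics, functional central limit theorem.

## 1. Introduction

The output of principal component analysis (PCA) is a subspace, and inference based on PCA requires its sampling distribution. Consider

$$S=\frac1N\sum_{j=1}^N\Sigma^{1/2}x_jx_j^\top\Sigma^{1/2}=\sum_{i=1}^n\lambda_iu_iu_i^\top,\qquad \lambda_1\ge\dots\ge\lambda_n,\qquad P_k=\sum_{i\le k}u_iu_i^\top .$$

The distribution of $P_k$ has been studied in fixed dimension [1], under effective rank conditions [19], and in spiked models [5]. These theories need a gap between the retained and the discarded eigenvalues. When $n$, $N$ and $k$ are comparable, $\lambda_k-\lambda_{k+1}$ is typically of order $1/N$ and perturbation expansions fail. For general $\Sigma$, the available results in this regime describe first-order limits [16, 20].

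A second-order theory exists for smooth functions of $S$. Hu, Yang and Han [17] proved a central limit theorem (CLT) for the generalized linear spectral statistics (GLSS) $\operatorname{tr}f(S)B$, unifying the cases $B=I$ [3] and $\operatorname{rank}B=1$ [2], and applied it to eigenspace testing. Their test functions are analytic, as are those in the subsequent works [22, 30]. In rank one, Yang [31] allowed functions with a Hölder continuous derivative. A principal subspace corresponds to an indicator function, which none of these theorems covers unless the jump falls in a gap.

Sharp cutoffs are better understood in isotropic models. Silverstein [27] obtained a Brownian bridge for $\Sigma=I$ and special rank-one $B$. Related limits are known for Haar matrices [13], Wigner matrices [6, 7] and white sample covariance matrices [8]. The closest precedent for our result is the CLT of Cipolloni, Erdős and Schröder [12] for sums of eigenvector overlaps of Wigner matrices. For general $\Sigma$, individual overlaps $u_i^\top Bu_j$ are estimated in [23, 26], and local laws for dependent coordinates are proved in [15, 24, 25]. Those estimates require all moments, lose a factor $N^\varepsilon$, and do not identify the law of $\operatorname{tr}P_kB$.

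This paper determines that law. The contributions are the following.

- We prove a CLT for $\operatorname{tr}P_kB$ at every bulk cut. There is no condition on the rank or the eigenvalues of $B$, and none on the spectral edges. The limit is nondegenerate whenever $B$ is not a multiple of $I$.
- We prove convergence of the process indexed by the cut, a maximal inequality with no logarithmic loss, and convergence of the two-parameter overlap process. No moment matching with the Gaussian law is assumed.
- We show that a GLSS whose test function has its variation in the bulk is the sum of an ordinary linear spectral statistic and an asymptotically Gaussian term. The test function may have jumps.

The main tool is an interpolation that adds one observation at a time while removing a deterministic multiple of $\Sigma$. It is a discrete form of the method of characteristics [24, 29]. A related interpolation appears in [25], where it is adapted from a resampling method of Henheik and Knowles. We also use three ideas from the Wigner literature: subtracting an energy-dependent multiple of $I$ from $B$ [11], following $\operatorname{tr}(\operatorname{Im}G\,B)^2$ along a flow [10], and Pleijel's inversion formula [14]. Our interpolation gives local estimates with no $N^\varepsilon$ loss under finitely many moments, and it also produces the limiting mean and covariance.

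Section 2 states the results and Section 3 gives applications. All proofs are in the supplementary Sections A–D.

**Notations.** We write $\langle A\rangle=N^{-1}\operatorname{tr}A$. The operator, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. A bar denotes entrywise conjugation, and a scalar added to a matrix stands for a multiple of $I$. Constants in $\lesssim$ and $\asymp$ do not depend on $n$. The matrices $B,B'$ are deterministic, real and symmetric, and may depend on $n$. Limits are taken as $n\to\infty$.

## 2. Asymptotic Results for Principal Subspaces

### 2.1 Preliminaries on the deterministic approximation

Let $m(z)$ be the Stieltjes transform of the probability measure $\underline F=(1-n/N)\delta_0+(n/N)F$ on $[0,\infty)$ determined by the Marchenko–Pastur equation [4]

$$z=-\frac1m+\big\langle\Sigma(I+m\Sigma)^{-1}\big\rangle .\tag{2.1}$$

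By [28], $m$ extends continuously from the upper half-plane to $(0,\infty)$, where $F$ has the density $\rho=N\operatorname{Im}m/(\pi n)$. Values at real $E>0$ are always limits from above. Put

$$b=-zm,\qquad M=(b\Sigma-z)^{-1},\qquad L=b\Sigma M=m\Sigma(I+m\Sigma)^{-1}.$$

The matrix $M$ is the deterministic approximation of $G=(S-z)^{-1}$. It is analytic off $[0,\infty)$, has nonnegative imaginary part in the upper half-plane, and satisfies $-zM\to I$ at infinity. Hence $M(z)=\int(x-z)^{-1}\nu(dx)$ for a positive semidefinite matrix measure $\nu$ on $[0,\infty)$ of total mass $I$. Write $\nu_B=\operatorname{tr}(\nu B)$, so that $\nu_I=nF$.

Where $\rho(E)>0$, the density of $\nu_B$ is $n\rho(E)\alpha_B(E)$, with

$$\alpha_B(E)=\frac{\operatorname{tr}\big(\Sigma|I+m(E)\Sigma|^{-2}B\big)}{\operatorname{tr}\big(\Sigma|I+m(E)\Sigma|^{-2}\big)} .$$

This is the Ledoit–Péché prediction [20] for $u_i^\top Bu_i$ when $\lambda_i\approx E$. Finally, set

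$$B_E=B-\alpha_B(E)I,\qquad s_B=N^{-1/2}\big\|B-n^{-1}(\operatorname{tr}B)I\big\|_F .$$

### 2.2 Main theorems

Throughout, $K$ is a fixed constant.

**Assumption 2.1.** The vectors $x_j\in\mathbb R^n$ are i.i.d. with $\mathbb Ex_1x_1^\top=I$, and:

(i) for a fixed $p>2$, $\|x_1^\top Ax_1-\operatorname{tr}A\|_p\le K\|A\|_F$ for every deterministic $A$;

(ii) $\mathbb E(x_1^\top x_2)^4=(3+o(1))n^2$.

**Assumption 2.2.** $K^{-1}\le n/N\le K$ and $K^{-1}I\preceq\Sigma\preceq KI$.

**Assumption 2.3.** $\mathcal I\subset(0,\infty)$ is a fixed compact set on which $\rho\ge K^{-1}$ for all large $n$.

We call $k$ a *bulk index* if $nF((\gamma_k,\infty))=k$ for some $\gamma_k\in\mathcal I$. Let $\mathcal K$ be the difference between $\mathbb Ex_1^{\otimes4}$ and its standard Gaussian counterpart, regarded as a bilinear form on matrices. For symmetric $A,A'$,

$$\mathbb E(x_1^\top Ax_1-\operatorname{tr}A)(x_1^\top A'x_1-\operatorname{tr}A')=2\operatorname{tr}AA'+\mathcal K(A,A').$$

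Condition (i) gives $|\mathcal K(A,A')|\lesssim\|A\|_F\|A'\|_F$. Expanding $\|\mathbb Ex_1^{\otimes4}\|^2$ gives

$$\mathbb E(x_1^\top x_2)^4=3n^2+6n+6\mathcal K(I,I)+\|\mathcal K\|_{HS}^2,$$

so (ii) says that $\|\mathcal K\|_{HS}=o(n)$.

**Remark 2.1.** Assumption 2.1 holds for independent standardized coordinates with bounded moments of order $2p$, by [4, Lemma B.26]. In that case $\mathcal K(A,A')=\sum_i\kappa_{4,i}A_{ii}A'_{ii}$, where the $\kappa_{4,i}$ are the fourth cumulants. It also holds, for every $p$, for isotropic log-concave vectors: (i) follows from [9, 21] and (ii) from [18, 21].

If $n/N$ and the spectral distribution of $\Sigma$ converge, as in [17], then $\mathcal I$ may be any compact subset of $(0,\infty)$ on which the limiting density is positive. This follows from the Lipschitz bound in the proof of Lemma A.1.

The statistics of interest are

$$\Theta(k,B)=\operatorname{tr}P_kB-\nu_B((\gamma_k,\infty)),\qquad Y(E,B)=\operatorname{tr}\mathbb 1_{(E,\infty)}(S)B_E-\nu_{B_E}((E,\infty)).$$

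To describe their limits, define

$$\omega=\frac{b^2\langle\Sigma M^2B\rangle}{1-\langle L^2\rangle},\qquad D=D_B(z)=-b\,\Sigma^{1/2}M\Big(B-\frac\omega m\Big)M\Sigma^{1/2}.$$

With $L'=L(w)$ and $D'=D_{B'}(w)$, put

$$\mu(z;B)=-\frac{\langle LD\rangle}{1-\langle L^2\rangle}-\frac{\mathcal K(L,D)}N,$$

$$\sigma(z,w;B,B')=\frac{2\langle DD'\rangle}{1-\langle LL'\rangle}+\frac{2\langle DL'\rangle\langle LD'\rangle}{(1-\langle LL'\rangle)^2}+\frac{\mathcal K(D,D')}N .$$

Let $\Gamma_E$ be the positively oriented rectangle with vertices $E\pm\mathrm i$ and $-1\pm\mathrm i$. Define

$$\mathfrak m(E;B)=\frac1{2\pi\mathrm i}\oint_{\Gamma_E}\mu(z;B_E)\,dz,$$

$$\mathfrak c(E,E';B,B')=-\frac1{4\pi^2}\oint_{\Gamma_E}\oint_{\Gamma_{E'}}\sigma(z,w;B_E,B'_{E'})\,dw\,dz .$$

These contours cross the spectrum. Lemma A.2 shows that the integrals nevertheless converge absolutely.

**Theorem 2.1** [CLT without an eigengap]. *Suppose that Assumptions 2.1–2.3 hold. Let $k=k_n$ be bulk indices and let $s_B>0$. Then, for large $n$,*

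$$|\mathfrak m(\gamma_k;B)|\lesssim s_B,\qquad \mathfrak c(\gamma_k,\gamma_k;B,B)\asymp s_B^2,$$

*and*

$$\frac{\Theta(k,B)-\mathfrak m(\gamma_k;B)}{\sqrt{\mathfrak c(\gamma_k,\gamma_k;B,B)}}\xrightarrow{D}\mathcal N(0,1).$$

*For finitely many pairs $(k,B)$, the variables $(\Theta-\mathfrak m)/s_B$ are jointly asymptotically normal along any subsequence on which the covariances $\mathfrak c(\gamma_k,\gamma_{k'};B,B')/(s_Bs_{B'})$ converge.*

**Theorem 2.2** [Donsker theorem]. *Suppose that Assumptions 2.1–2.3 hold with $p>6$, and let $s_B\lesssim1$. Then*

$$\max_{k\ \mathrm{bulk}}|\Theta(k,B)-Y(\gamma_k,B)|\xrightarrow{\mathbb P}0 .$$

*The functions $\mathfrak m$ and $\mathfrak c$ are uniformly bounded and equicontinuous on $\mathcal I$ and $\mathcal I^2$. Along any subsequence on which they converge, $Y(\cdot,B)$ converges weakly in the uniform norm on $\mathcal I$ to a continuous Gaussian process with the limiting mean and covariance. The convergence holds jointly for finitely many $B$.*

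**Theorem 2.3** [Maximal inequality and Gaussian sheet]. *Suppose that Assumptions 2.1–2.3 hold, and that Assumption 2.1(i) holds for every $p$ with a constant $K_p$. Then for every $r\ge1$ and every $B$,*

$$\Big\|\max_{k\ \mathrm{bulk}}|\Theta(k,B)|\Big\|_r+\Big\|\sup_{E\in\mathcal I}|Y(E,B)|\Big\|_r\le C_r\,s_B .\tag{2.2}$$

*Let $e_1,\dots,e_n$ be any deterministic orthonormal basis and let $\Pi_l=\sum_{j\le l}e_je_j^\top$. Then $\Theta(k,\Pi_l)-Y(\gamma_k,\Pi_l)\to0$ in probability, uniformly in bulk $k$ and in $l$. Along any subsequence on which the corresponding $\mathfrak m$ and $\mathfrak c$ converge, the process $(E,t)\mapsto Y(E,\Pi_{\lfloor nt\rfloor})$ converges weakly in the uniform norm on $\mathcal I\times[0,1]$ to a continuous Gaussian field.*

Here $\operatorname{tr}P_k\Pi_l=\sum_{i\le k,\,j\le l}(u_i^\top e_j)^2$, and the $e_j$ may be the population eigenvectors. The next statement expresses the results in terms of GLSS.

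**Corollary 2.4.** *Suppose that Assumptions 2.1–2.3 hold.*

*(i) Let $p>6$ and $s_B\lesssim1$. For a fixed finite signed measure $\varpi$ on $\mathcal I$, put $f(x)=\int\mathbb 1_{x>E}\,\varpi(dE)$ and $g(x)=\int\mathbb 1_{x>E}\,\alpha_B(E)\,\varpi(dE)$. Then*

$$\operatorname{tr}f(S)B-\int f\,d\nu_B=\Big(\operatorname{tr}g(S)-n\int g\,dF\Big)+\int Y(E,B)\,\varpi(dE),$$

*and the last term has a Gaussian limit along the subsequences of Theorem 2.2.*

*(ii) Let $p>2$ and $1\le\operatorname{rank}B\le n^{1-\varepsilon}$ for a fixed $\varepsilon\in(0,1)$. Then, for $E\in\mathcal I$,*

$$\frac{\operatorname{tr}\mathbb 1_{(E,\infty)}(S)B-\nu_B((E,\infty))-\mathfrak m(E;B)}{\sqrt{\mathfrak c(E,E;B,B)}}\xrightarrow{D}\mathcal N(0,1).$$

**Remark 2.2.** Some restriction on the cut is necessary. For Gaussian data with $\Sigma=I$, $n\operatorname{tr}P_1\Pi_1$ converges to a $\chi_1^2$ variable. We do not treat cuts approaching an edge, nor the endpoint $p=2$, which corresponds to the fourth moment condition of [17].

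### 2.3 An explicit example

**Example 1.** Let the coordinates of $x_1$ be i.i.d. with a fixed standardized law having $12+\varepsilon$ moments and fourth cumulant $\kappa_4$. Suppose that Assumption 2.2 holds, $n/N\to c$, and $\operatorname{rank}(\Sigma-I)=o(n)$. Suppose also that

$$B\Sigma=B,\qquad\operatorname{tr}B=0,\qquad\operatorname{tr}B^2=n,\qquad n^{-1}\sum_iB_{ii}^2\to\varrho .$$

Then $t\mapsto\operatorname{tr}P_{\lfloor nt\rfloor}B$ converges weakly, uniformly on compact subsets of $(0,1\wedge c^{-1})$, to a centered Gaussian process with covariance

$$2(t\wedge t'-tt')+\frac{\kappa_4\varrho}{c}\,g(t)g(t'),\qquad g(t)=\int_0^t(\gamma(s)-1)\,ds .\tag{2.3}$$

Here $\gamma(s)$ is the upper $s$-quantile of the Marchenko–Pastur law of ratio $c$.

## 3. Application to Principal Component Analysis and Eigenspace Testing

### 3.1 Losses of PCA

Let $\mathcal Z$ be a deterministic orthogonal projection of rank $l\in\{1,\dots,n-1\}$, for instance onto a population principal subspace. The subspace error is

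$$\|P_k-\mathcal Z\|_F^2=k+l-2\operatorname{tr}P_k\mathcal Z .$$

For bulk $k$, Theorem 2.1 shows that it is asymptotically normal with variance $4\mathfrak c(\gamma_k,\gamma_k;\mathcal Z,\mathcal Z)\asymp l(n-l)/n^2$. Likewise, the out-of-sample reconstruction error $\operatorname{tr}\Sigma(I-P_k)$ is asymptotically normal with variance of order $s_\Sigma^2$ whenever $\Sigma$ is not scalar. Both losses can be of order $n$, yet their fluctuations stay bounded.

### 3.2 A pivotal test for population-spiked matrices

The problem considered in [17] is to test whether the range of $\Sigma-I$ is that of a given projection $\mathcal Z_0$ of rank $o(n)$. Choose $B$ with $B\mathcal Z_0=0$, $\operatorname{tr}B=0$ and $\operatorname{tr}B^2=n$. Under the null hypothesis $B\Sigma=B$.

Assume the remaining conditions of Example 1 and that $\kappa_4\varrho=0$, as happens when $B$ has zero diagonal or the data are Gaussian. Then, for $0<t_1<t_2<1\wedge c^{-1}$,

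$$\frac1{\sqrt2}\sup_{t_1\le t\le t_2}|\operatorname{tr}P_{\lfloor nt\rfloor}B|\xrightarrow{D}\sup_{t_1\le t\le t_2}|\mathbb B(t)|,$$

where $\mathbb B$ is a standard Brownian bridge. The test can therefore scan over the number of components without estimating any parameter, whether the spikes are subcritical or supercritical. We make no claim about the optimality of its power.

## Supplementary Material

The quantities $\Theta,Y,\mathfrak m,\mathfrak c$ are linear in each matrix argument and vanish when that argument is $I$. We may therefore assume throughout that

$$\|B\|_F+\|B'\|_F\lesssim\sqrt N .$$

This normalization also allows $B=I$, and it implies $\|B\|_*\lesssim N$. Put

$$T(z,B)=\operatorname{tr}(G-M)B,\qquad W=\Sigma^{-1/2}B\Sigma^{-1/2},\qquad R_0=\Sigma M=(b-z\Sigma^{-1})^{-1}.$$

### A. Deterministic estimates

Equation (2.1) gives

$$b(1+\langle R_0\rangle)=1,\qquad 1-\langle L(z)L(w)\rangle=\frac{(z-w)m(z)m(w)}{m(z)-m(w)} .\tag{A.1}$$

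For $w=\bar z$ the last expression equals $|m|^2/\int|x-z|^{-2}d\underline F$. Thus $\langle L\bar L\rangle\le1$, and $b=1-\langle L\rangle$ is bounded.

Moreover, $b=\int(|z|^2-xz)|x-z|^{-2}d\underline F(x)$ is a nonnegative combination of $1$ and $-z$. Hence $\|M\|\le\operatorname{dist}(z,[0,\infty))^{-1}$. It follows that on every fixed compact subset of $\mathbb C\setminus[0,\infty)$,

$$|b|\asymp|m|\asymp1,\qquad\|M\|\lesssim1,\qquad1-\langle L\bar L\rangle\gtrsim1 .\tag{A.2}$$

The definitions of $\omega$ and $D$ can be rewritten as

$$b^2\langle R_0(W+\omega)R_0\rangle=\omega,\qquad D=\omega R_0-bR_0(W+\omega)R_0 .\tag{A.3}$$

Let $\mathcal I_r$ denote the closed $r$-neighborhood of $\mathcal I$.

**Lemma A.1.** *There is a constant $\tau\in(0,1/4)$ such that the following hold on $\mathcal D=\{z:\operatorname{Re}z\in\mathcal I_{4\tau},\ 0\le\operatorname{Im}z\le1\}$. The quantities $\operatorname{Im}m$, $|m|$, $|b|$, $-\operatorname{Im}b$, $\|M\|$ and $\|M^{-1}\|$ are of order one. The functions $m$ and $M$ are uniformly Lipschitz. Finally, $1-\operatorname{Re}\langle L(z)L(w)\rangle\gtrsim1$ for $z,w\in\mathcal D$.*

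*Proof.* In the quadrant $\operatorname{Re}z\ge\frac12\min\mathcal I$, $\operatorname{Im}z>0$, we have $|m|=|b/z|\lesssim1$. Hence $\operatorname{Im}L=(\operatorname{Im}m)\Sigma|I+m\Sigma|^{-2}\gtrsim(\operatorname{Im}m)I$, and

$$1-\operatorname{Re}\langle LL'\rangle=1-\operatorname{Re}\langle L\bar L'\rangle+2\langle\operatorname{Im}L\operatorname{Im}L'\rangle\gtrsim\operatorname{Im}m(z)\operatorname{Im}m(w).$$

By (A.1), $dm/dz=m^2/(1-\langle L^2\rangle)=O((\operatorname{Im}m)^{-2})$. So $(\operatorname{Im}m)^3$ is uniformly Lipschitz in the quadrant. Therefore $\operatorname{Im}m\gtrsim1$ on a fixed real neighborhood of $\mathcal I$, and by the Poisson formula also above it, up to height one. Then $-\operatorname{Im}b=\langle\operatorname{Im}L\rangle\gtrsim1$, which bounds $M$. The remaining claims follow. ∎

In particular, $\alpha_B$ is bounded and Lipschitz on $\mathcal I_{4\tau}$, and $N^{-1/2}D_B$ is bounded and Lipschitz on $\mathcal D$ in the Frobenius norm. The definition of $\alpha_B$ gives $\langle\Sigma MB_E\bar M\rangle=0$ at $z=E$. Consequently

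$$\chi(z,B):=|\langle R_0W\bar R_0\rangle|\quad\text{satisfies}\quad\chi(z,B_E)\lesssim|z-E| .\tag{A.4}$$

**Lemma A.2.** *Let $E,E'\in\mathcal I$, $z\in\Gamma_E$ and $w\in\Gamma_{E'}$. Then $\mu(z;B_E)=O(1)$. Also $\sigma(z,w;B_E,B'_{E'})=O(1)$, unless $z$ and $w$ lie on the right sides of their rectangles and in opposite half-planes. In that case it is $O(|z-w|^{-1})$. For $0<\eta,\eta'\le1$,*

$$\sigma(E-\mathrm i\eta',E+\mathrm i\eta;B_E,B_E)=\frac{a_E}{\eta+\eta'}+O(1),\qquad a_E\gtrsim s_B^2 .\tag{A.5}$$

*Proof.* All numerators are bounded. Outside the exceptional case the denominators are bounded below, by (A.2), the Cauchy–Schwarz inequality and Lemma A.1. In the exceptional case, (A.1) gives $|1-\langle LL'\rangle|\asymp|z-w|$.

We claim that $\langle D_{B_E}\bar L\rangle=0$ at the point $E$. There, with $W$ built from $B_E$,

$$R_0-\bar R_0=(\bar b-b)R_0\bar R_0,\qquad|b|^2\langle R_0\bar R_0\rangle=1,\qquad\langle R_0W\bar R_0\rangle=0 .$$

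Together with (A.3), these identities give

$$(\bar b-b)\langle R_0(W+\omega)R_0\bar R_0\rangle=\frac\omega{b^2}-\frac\omega{|b|^2}.$$

Hence $b\langle R_0(W+\omega)R_0\bar R_0\rangle=\omega\langle R_0\bar R_0\rangle$, which is the claim.

By Lipschitz continuity and conjugation symmetry, both $\langle DL'\rangle$ and $\langle LD'\rangle$ are $O(|z-w|)$ in the exceptional case. The second term of $\sigma$ is therefore bounded. Expanding the first term gives (A.5) with

$$a_E=\frac{4\operatorname{Im}m(E)}{|m(E)|^2}\,\frac{\|D_{B_E}(E)\|_F^2}N\gtrsim\frac1N\min_{\zeta\in\mathbb C}\|B-\zeta I\|_F^2=s_B^2 .\qquad∎$$

Let $\Gamma_E^\eta$ be $\Gamma_E$ with the segment $[E-\mathrm i\eta,E+\mathrm i\eta]$ removed. By Lemma A.2, truncating the contours in this way changes $\mathfrak m$ and $\mathfrak c$ by $O(\eta\log(2/\eta))$. For fixed $\eta$, the truncated integrals are uniformly Lipschitz in the energies. Thus $\mathfrak m$ and $\mathfrak c$ are bounded and equicontinuous.

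### B. A local law

#### B.1 Adding one observation

Let $y_i=x_i/\sqrt N$, and let $\mathbb E_j$ denote conditional expectation given $\mathcal F_j=\sigma(y_1,\dots,y_j)$. Define

$$R_j=\Big(\sum_{i\le j}y_iy_i^\top+(1-j/N)\,b-z\Sigma^{-1}\Big)^{-1},\qquad0\le j\le N .$$

These matrices are complex symmetric. Since $R_N=\Sigma^{1/2}G\Sigma^{1/2}$, we have $T(z,B)=\operatorname{tr}(R_N-R_0)W$.

For the step from $j$ to $j+1$, write $R=R_j$, $y=y_{j+1}$, and

$$Q=(R^{-1}-b/N)^{-1},\qquad J=I+bQ/N,\qquad\beta=(1+y^\top Qy)^{-1},\qquad q(A)=y^\top Ay-\langle A\rangle .$$

Then $Q=JR=RJ$, and the Sherman–Morrison formula gives

$$\Delta:=R_{j+1}-R_j=R\,\Xi R,\qquad\Xi=\frac bNJ-\beta Jyy^\top J .\tag{B.1}$$

A superscript $+$ leaves a quantity unchanged, and a superscript $-$ conjugates it. We work in two regimes.

*Local regime.* Here $z\in\mathcal D$ and $\eta=\operatorname{Im}z\ge1/N$. We set $\eta_j=\eta+1-j/N$. The Ward identity reads

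$$\operatorname{Im}R=R\big[(1-j/N)|\operatorname{Im}b|+\eta\Sigma^{-1}\big]\bar R,\tag{B.2}$$

and it also holds with $R$ and $\bar R$ exchanged. Thus $R\bar R$ and $\bar RR$ are both $\lesssim\eta_j^{-1}\operatorname{Im}R$. In particular $\|R\|\lesssim\eta_j^{-1}$, and in the same way $\|Q\|\lesssim\eta_j^{-1}$.

*Global regime.* Here $z$ lies in a fixed compact subset of $\mathbb C\setminus[0,\infty)$, and we set $\eta_j=1$. The numerical ranges of $R^{-1}$ and $Q^{-1}$ lie in $\{s-s'z:s\ge0,\ s'\ge1/K\}$, so $\|R\|+\|Q\|\lesssim1$. The number $y^\top Qy$ is a nonnegative combination of $1$ and $-\bar z$, so $|\beta|\lesssim1$.

In both regimes put

$$\theta_j=(N\eta_j)^{-1/2},\qquad\delta_j=\langle R_j-R_0\rangle,\qquad\vartheta_j=\theta_j+|\delta_j| .$$

**Lemma B.1.** *Condition on $\mathcal F_j$ and suppose that $\|R\|_F^2\lesssim N/\eta_j$. Let $\mathcal G$ be an event on which $|\beta|\lesssim1$, with $\mathbb P(\mathcal G^c)\lesssim\vartheta_j^2$. Let $A,A'$ be $\mathcal F_j$-measurable, and put $a=\|A\|_F/N+\vartheta_j|\langle A\rangle|$. Then*

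$$\|\mathbb 1_{\mathcal G}\operatorname{tr}\Xi A\|_p\lesssim a,\qquad\big|\mathbb E_j\mathbb 1_{\mathcal G}\operatorname{tr}\Xi A-b^2\delta_j\langle A\rangle\big|\lesssim\vartheta_ja .$$

*Moreover, on $\mathcal G$,*

$$\operatorname{tr}\Xi A\Xi^\pm A'=\beta\beta^\pm(y^\top JAJ^\pm y)(y^\top J^\pm A'Jy)+O_{L^p}\big(N^{-2}\|A\|_F\|A'\|_F\big).\tag{B.3}$$

*Proof.* We have $\|J\|\lesssim1$, $\|J-I\|_F\lesssim\theta_j$ and $\|q(A)\|_p\lesssim\|A\|_F/N$. By (A.1),

$$\psi:=\frac1\beta-\frac1b=\delta_j+q(Q)+\frac bN\langle QR\rangle,\qquad b-\beta=b\beta\psi=b^2\psi-b^2\beta\psi^2 .\tag{B.4}$$

Hence $\|\psi\|_p\lesssim\vartheta_j$ and $\mathbb E_j\psi=\delta_j+O(\theta_j^2)$. Next,

$$\operatorname{tr}\Xi A=b\langle JA\rangle-\beta\langle JAJ\rangle-\beta q(JAJ).\tag{B.5}$$

On $\mathcal G$ this equals $(b-\beta)\langle A\rangle-\beta q(JAJ)+O(\theta_j\|A\|_F/N)$, which gives the $L^p$ bound. By (B.4) and the Cauchy–Schwarz inequality,

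$$\mathbb E_j\mathbb 1_{\mathcal G}(b-\beta)=b^2\delta_j+O(\vartheta_j^2),\qquad\mathbb E_j\mathbb 1_{\mathcal G}\beta q(JAJ)=O(\vartheta_j\|A\|_F/N).$$

This gives the bound on the mean. For (B.3), expand both factors $\Xi$. The three terms containing $b/N$ are bounded using $\|y^\top Uy\|_p\lesssim\|U\|_*/N$ and $\|UU'\|_*\le\|U\|_F\|U'\|_F$. ∎

#### B.2 The estimate near the real axis

**Proposition B.2.** *In the local regime, let $\chi=\chi(z,B)$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\lesssim(N\eta)^{1-p/2}$ such that*

$$\|\mathbb 1_\Omega T(z,B)\|_p\lesssim\eta^{-1/2}+\chi/\eta,$$

*and on $\Omega$,*

$$\operatorname{tr}\operatorname{Im}G\lesssim N,\qquad\operatorname{tr}(\operatorname{Im}G\,B)^2\lesssim N(1+\chi^2/\eta).$$

*Proof.* **Step 1: stopping.** We follow $\delta_j$ and the quantities

$$Z_j^\pm=\langle R_jR_j^\pm\rangle,\qquad X_j^\pm=\langle R_jWR_j^\pm\rangle,\qquad\varphi_j=\langle(\operatorname{Im}R_j\,W)^2\rangle .$$

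On $Z$ and $X$ the superscripts are only labels. Put

$$v_j=\big(\eta_j^{-1}+\chi^2\eta_j^{-2}\big)^{1/2},\qquad\zeta_j=\frac{Z_0^+}{1-(j/N)\,b^2Z_0^+}.$$

The numbers $\zeta_j$ are bounded, because $b^2Z_0^+=\langle L^2\rangle$ and $1-\operatorname{Re}\langle L^2\rangle\gtrsim1$. For large constants $K_1$ and $K_2$, chosen below in this order, consider the inequalities

$$|\delta_j|\le\theta_j,\quad|Z_j^+-\zeta_j|\le\frac{\theta_j}{\eta_j},\quad|X_j^\pm|\le K_1\Big(1+\frac\chi{\eta_j}\Big)+\theta_jv_j,\quad\varphi_j\le K_2\eta_jv_j^2 .\tag{B.6}$$

They hold at $j=0$. Let $\mathcal G_j$ be the event that, in the step from $j$ to $j+1$,

$$|\beta|\le2|b|\quad\text{and}\quad|q(JAJ^\pm)|\le\frac{\|A\|_F}{N\theta_j}\quad\text{for }A=RR^\pm\text{ and }A=RWR^\pm .$$

Let $\Omega_j$ be the event that (B.6) holds at times $0,\dots,j$ and that $\mathcal G_0,\dots,\mathcal G_{j-1}$ occur. Put $\Omega_{j+1}'=\Omega_j\cap\mathcal G_j$.

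On $\Omega_j$, (B.2) gives $\|R\|_F^2\lesssim N/\eta_j$. Since $|\beta|>2|b|$ forces $|\psi|\gtrsim1$, Markov's inequality gives $\mathbb P(\mathcal G_j^c\mid\mathcal F_j)\lesssim\theta_j^p$ on $\Omega_j$. So Lemma B.1 applies there.

**Step 2: summing errors.** Let $g_i>0$ be deterministic. Call $\mathcal F_{i+1}$-measurable variables $e_i$ *errors of level $g_i$* if

$$\|\mathbb 1_{\Omega_{i+1}'}e_i\|_p\lesssim\theta_ig_i,\qquad\|\mathbb E_i\mathbb 1_{\Omega_{i+1}'}e_i\|_p\lesssim\theta_i^2g_i .$$

All levels used below have $\eta_i^{1/2}g_i$ nondecreasing in $i$. For such levels, the Burkholder and Minkowski inequalities give

$$\Big\|\mathbb 1_{\Omega_j'}\sum_{i<j}e_i\Big\|_p\lesssim\Big(\sum_{i<j}\theta_i^2g_i^2\Big)^{1/2}+\sum_{i<j}\theta_i^2g_i\lesssim g_j .\tag{B.7}$$

We write $O_p(g_j)$ for a variable whose $L^p$ norm on $\Omega_j'$ is $O(g_j)$. These implicit constants may depend on $K_1$ and $K_2$.

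Say that an $\mathcal F_i$-measurable matrix $A$ has *size $g_i$* if $\|A\|_F\lesssim N\theta_ig_i$ and $|\langle A\rangle|\lesssim g_i$ on $\Omega_i$. By (B.2),

$$\|RWR^\pm\|_F^2\lesssim N\varphi_i/\eta_i^2,\qquad\|RW(\operatorname{Im}R)WR\|_*\le\|RW(\operatorname{Im}R)^{1/2}\|_F^2\lesssim N\varphi_i/\eta_i .$$

We therefore have the following sizes.

| Matrix | Size |
|---|---|
| $RR^\pm$ | $1/\eta_i$ |
| $RWR^\pm$ | $v_i$ |
| $RW(\operatorname{Im}R)WR$ | $v_i^2/\theta_i$ |

If $A$ has size $g_i$, then $AR^\pm$ and $R^\pm A$ have size $g_i/\eta_i$. For the trace, this follows from $|\langle AR^\pm\rangle|\le\|A\|_F\|R\|_F/N$.

By Lemma B.1, if $A$ has size $g_i$, then $\operatorname{tr}\Xi A-b^2\delta_i\langle A\rangle$ is an error of level $g_i$. Taking $A=R^2$ gives

$$\delta_j=\frac{b^2}N\sum_{i<j}Z_i^+\delta_i+O_p(\theta_j^2).$$

On $\Omega_i$ we have $|Z_i^+|\lesssim1+\theta_i/\eta_i$, and

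$$\frac1N\sum_{i<N}(1+\theta_i/\eta_i)\lesssim1 .\tag{B.8}$$

The discrete Gronwall inequality now yields $\delta_j=O_p(\theta_j^2)$. This has two consequences.

(a) If $A$ has size $g_i$, then $\operatorname{tr}\Xi^\pm A$ is an error of level $g_i$.

(b) Let $A$ and $A'^\top$ belong to $\{RR^\pm,RWR^\pm\}$, with sizes $g_i$ and $g_i'$. Then $\operatorname{tr}\Xi A\Xi^\pm A'-bb^\pm\langle A\rangle\langle A'\rangle$ is an error of level $g_ig_i'$.

Statement (a) is immediate. For (b), write the two quadratic forms in (B.3) as $\langle A\rangle+e$ and $\langle A'\rangle+e'$. Here $e=q(JAJ^\pm)+O(\theta_i^2g_i)$, and similarly for $e'$. There are four kinds of terms.

- By (B.4), $(\beta\beta^\pm-bb^\pm)\langle A\rangle\langle A'\rangle$ has $L^p$ norm $O(\theta_ig_ig_i')$ and conditional mean $O((|\delta_i|+\theta_i^2)g_ig_i')$.
- The terms linear in $e$ or $e'$ are estimated as $\beta q(JAJ)$ was in Lemma B.1.
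- On $\mathcal G_i$ we have $|e|\lesssim g_i$. So $\beta\beta^\pm ee'$ has $L^p$ norm $O(\theta_ig_ig_i')$, and its conditional mean is $O(\theta_i^2g_ig_i')$ by the Cauchy–Schwarz inequality.
- The remainder in (B.3) has $L^p$ norm $O(\theta_i^2g_ig_i')$.

**Step 3: closing the estimates.** By (B.1),

$$N(X_{i+1}^\pm-X_i^\pm)=\operatorname{tr}\Xi RWR^\pm R+\operatorname{tr}\Xi^\pm R^\pm RWR^\pm+\operatorname{tr}\Xi(RWR^\pm)\Xi^\pm(R^\pm R).$$

Apply (a) and (b) to this identity and to its analogue with $W=I$. We obtain

$$X_j^\pm=X_0^\pm+\frac{bb^\pm}N\sum_{i<j}Z_i^\pm X_i^\pm+O_p(\theta_j^2v_j),$$

$$Z_j^+=Z_0^++\frac{b^2}N\sum_{i<j}(Z_i^+)^2+O_p(\theta_j^2/\eta_j).$$

The sequence $\zeta_j$ solves the second equation up to $O(1/N)$. Gronwall's inequality and (B.8) therefore give

$$Z_j^+-\zeta_j=O_p(\theta_j^2/\eta_j),\qquad|X_j^+|\le C+O_p(\theta_j^2v_j).$$

For $X^-$ we use the Ward identity. By (A.1), $\operatorname{Im}\langle R_0\rangle=|\operatorname{Im}b|/|b|^2$. Taking the trace of (B.2), we find that on $\Omega_i$, for a constant $c_0\in(0,1)$,

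$$0\le|b|^2Z_i^-\le\frac{1+C\theta_i}{1-i/N+c_0\eta}\le\frac1{\eta_i}+C\Big(\frac{\theta_i}{\eta_i}+\frac\eta{\eta_i^2}\Big).$$

Hence the Gronwall factor from time $i$ to time $j$ is $O(\eta_i/\eta_j)$. Since $|X_0^-|=\chi$ and $\sum_{i<j}\theta_i^2v_i/(N\eta_j)\lesssim\theta_j^2v_j$, we get

$$|X_j^-|\le C\chi/\eta_j+O_p(\theta_j^2v_j).$$

The constants $C$ in the leading terms do not depend on $K_1$ or $K_2$. Choose $K_1$ larger than these constants.

Finally,

$$N(\varphi_{i+1}-\varphi_i)=2\operatorname{Im}\operatorname{tr}\Xi RW(\operatorname{Im}R)WR+\tfrac12\operatorname{tr}\Delta W\bar\Delta W-\tfrac12\operatorname{Re}\operatorname{tr}\Delta W\Delta W .$$

By (a), (b) and (B.6),

$$\varphi_j\le\varphi_0+\frac CN\sum_{i<j}\big(|X_i^+|^2+|X_i^-|^2\big)+O_p(\theta_j\eta_jv_j^2)\le C(K_1)\eta_jv_j^2+O_p(\theta_j\eta_jv_j^2).$$

Choose $K_2=C(K_1)+1$.

In each of the four inequalities of (B.6), the random error is smaller in $L^p$ than the available margin by a factor $O(\theta_j)$. Hence $\mathbb P(\Omega_j'\setminus\Omega_j)\lesssim\theta_j^p$. For $\Omega=\Omega_N$ it follows that

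$$\mathbb P(\Omega^c)\lesssim\sum_j\theta_j^p\lesssim(N\eta)^{1-p/2}.$$

The two bounds on $\Omega$ follow from (B.6) at $j=N$. The bound on $T=\sum_i\operatorname{tr}\Xi RWR$ follows from (a) and (B.7). ∎

### C. Gaussian fluctuations away from the spectrum

**Proposition C.1.** *In the global regime, $\|T(z,B)\|_p\lesssim1$. For finitely many matrices $B$, along any subsequence on which $\mu$ and $\sigma$ converge, the finite-dimensional distributions of $T$ converge to those of a Gaussian field $\mathcal T$. Its mean is $\lim\mu$, and its covariance, taken without conjugation, is $\lim\sigma$.*

*Proof.* All estimates below are uniform in the time index. We use Lemma B.1 with $\mathcal G$ equal to the whole probability space.

**Step 1: moment bounds.** Take $A=R^2$ and use $|\delta_i|\lesssim1$. Burkholder's inequality gives

$$\|\delta_j\|_p\lesssim\frac1N+\frac1N\sum_{i<j}\|\delta_i\|_p .$$

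Hence $\|\delta_j\|_p\lesssim1/N$. Taking $A=RWR$ then gives $\|T\|_p\lesssim1$.

**Step 2: two approximate martingales.** Define

$$W_j=W+(1-j/N)\omega,\quad A_j=R_jW_jR_j,\quad\xi_j=b^2\langle A_j\rangle-\omega,\quad L_j=bR_j,\quad D_j=\omega R_j-bA_j .$$

By (A.3), $\xi_0=0$, $L_0=L$ and $D_0=D$. Moreover,

$$A_{j+1}-A_j=\Delta W_jR+RW_j\Delta+\Delta W_j\Delta-\frac\omega NR_{j+1}^2 .\tag{C.1}$$

Let $U_j$ be $\mathcal F_j$-measurable with $\|U_j\|_F\lesssim\sqrt N$. The traces of $\Delta$, $\Delta W_jR$ and $RW_j\Delta$ against $U_j$ have the form $\operatorname{tr}\Xi A$ with $\|A\|_*\lesssim N$. By Lemma B.1, each is an $L^2$-bounded martingale difference plus $O_{L^1}(N^{-1/2})$. By (B.3), the last two terms of (C.1) together contribute $\xi_j\langle R^2U_j\rangle+O_{L^1}(N^{-1/2})$.

Taking $U_j=I$ and applying Gronwall's inequality gives $\mathbb E|\xi_j|\lesssim N^{-1/2}$. Since $\xi_j$ is bounded, it tends to zero in $L^2$. Returning to general $U_j$, we obtain, for $V\in\{L,D\}$,

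$$\frac1N\sum_{i<j}\operatorname{tr}(V_{i+1}-V_i)U_i\to0\quad\text{in }L^1 .\tag{C.2}$$

Next put

$$\widehat L_j=-L_jyy^\top L_j,\qquad\widehat D_j=-D_jyy^\top L_j-L_jyy^\top D_j .$$

We claim that

$$\|V_{j+1}-V_j-\widehat V_j\|_F\to0\quad\text{in }L^2 .\tag{C.3}$$

In the increment of $V$, replace $\Delta$ by $-bRyy^\top R$, replace $b^2y^\top A_jy$ by $\omega$, and drop the last term of (C.1). The result is exactly $\widehat V_j$. The error tends to zero in probability, because $\beta-b$, $\xi_j$ and $q(A_j)$ do, and $\|J-I\|\lesssim1/N$.

The Frobenius norms of the increment and of $\widehat V_j$ are both $O(1+|y|^2+|y||W_jQy|+|y||D_jy|)$. To see this for the increment, combine the first and third terms of (C.1) into $\Delta W_jR_{j+1}$. These norms are therefore bounded in $L^p$, and $p>2$ gives (C.3).

**Step 3: quadratic variations.** Let primes refer to a second pair $(w,B')$, and let $\mathcal B$ be either the trace form or $\mathcal K$. By (C.2), (C.3) and the law of large numbers for martingale differences bounded in $L^{p/2}$,

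$$\frac{\mathcal B(V_j,V_j')}N=\frac{\mathcal B(V_0,V_0')}N+\frac1N\sum_{i<j}\mathbb E_i\mathcal B(\widehat V_i,\widehat V_i')+o_{L^1}(1).\tag{C.4}$$

Consider first $\mathcal B=\mathcal K$. Since this tensor is fully symmetric, each summand is a sum of at most four terms of the form

$$\begin{aligned}\mathbb E_i\mathcal K(U_1yy^\top U_2,U_3yy^\top U_4)=N^{-2}\big[&\mathcal K(U_1U_2,U_3U_4)+\mathcal K(U_1U_3,U_2U_4)+\mathcal K(U_1U_4,U_2U_3)\\&+\operatorname{Tr}\mathcal K(U_1\otimes U_3)\mathcal K(U_2\otimes U_4)\big].\end{aligned}$$

Here $\|U_1\|_F,\|U_3\|_F\lesssim\sqrt N$ and $\|U_2\|,\|U_4\|\lesssim1$, and in the last term $\mathcal K$ is viewed as a bounded operator on $\mathbb C^n\otimes\mathbb C^n$. The bracket is $O(N^{3/2}+N\|\mathcal K\|_{HS})=o(N^2)$. Hence $\mathcal K(V_j,V_j')/N$ is asymptotically constant in $j$. This is the only use of Assumption 2.1(ii).

Now consider the trace form. Each summand is a combination of terms $\mathbb E_i(y^\top Uy)(y^\top U'y)$ with $\|U\|_F\|U'\|_F\lesssim N^{3/2}$. Such a term equals $\langle U\rangle\langle U'\rangle+O(N^{-1/2})$. By Gronwall's inequality, the bounded quantities $\langle L_jL_j'\rangle$, $\langle D_jL_j'\rangle$, $\langle L_jD_j'\rangle$ and $\langle D_jD_j'\rangle$ are within $o_{L^1}(1)$ of the solution at $t=j/N$ of

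$$\dot a_0=a_0^2,\qquad\dot a_1=2a_0a_1,\qquad\dot a_2=2a_0a_2,\qquad\dot a_3=2a_0a_3+2a_1a_2 .$$

Put $d_t=1-t\langle LL'\rangle$, which is bounded away from zero by (A.2). The solution is

$$a_0=\frac{\langle LL'\rangle}{d_t},\quad a_1=\frac{\langle DL'\rangle}{d_t^2},\quad a_2=\frac{\langle LD'\rangle}{d_t^2},\quad a_3=\frac{\langle DD'\rangle}{d_t^2}+\frac{2t\langle DL'\rangle\langle LD'\rangle}{d_t^3}.$$

For symmetric $U,U'$ we have $\mathbb E_jq(U)q(U')=N^{-2}(2\operatorname{tr}UU'+\mathcal K(U,U'))$. Integrating over $t\in[0,1]$ therefore gives

$$\sum_j\mathbb E_jq(D_j)q(D_j')=\sigma+o_{\mathbb P}(1),\qquad\sum_j\Big[\frac{\langle L_jD_j\rangle}N-\mathbb E_jq(L_j)q(D_j)\Big]=\mu+o_{\mathbb P}(1).\tag{C.5}$$

**Step 4: the martingale representation.** Telescoping $\operatorname{tr}(R_j-R_0)W_j$ gives

$$T=\sum_{j<N}(\operatorname{tr}\Xi A_j-\omega\delta_j)-\omega\delta_N .$$

By (B.4) and (B.5), with $A=A_j$,

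$$\operatorname{tr}\Xi A=-\frac{b^2}N\langle RA\rangle+(\psi-\beta\psi^2)\,b^2\langle JAJ\rangle-bq(JAJ)+b\beta\psi\,q(JAJ)+O(N^{-2}).$$

Here $b^2\langle JAJ\rangle=\omega+\xi_j+O(1/N)$. We sort the terms as follows.

- The terms linear in $q$ equal $q(D_j)$ plus a martingale difference of $L^2$ norm $o(N^{-1/2})$.
- The term linear in $\delta_j$ equals $\omega\delta_j+o_{L^1}(1/N)$.
- The terms with an explicit factor $1/N$ equal $N^{-1}(b\omega\langle R^2\rangle-b^2\langle RA\rangle)=N^{-1}\langle L_jD_j\rangle$, up to $o_{L^1}(1/N)$.
- The quadratic terms equal $-b\omega q(R)^2+b^2q(R)q(A)=-q(L_j)q(D_j)$, up to $o_{L^1}(1/N)$. Here we use that, after multiplication by $N$, these products are bounded in $L^{p/2}$.

The same $L^{p/2}$ bound allows us to replace $\sum_jq(L_j)q(D_j)$ by the sum of its conditional means. By (C.5),

$$T=\mu+\sum_{j<N}q(D_j)+o_{\mathbb P}(1).$$

The conditional covariances converge by (C.5), applied to the chosen points and their conjugates. Also $\sum_j\mathbb E|q(D_j)|^p\lesssim N^{1-p/2}\to0$. The martingale CLT completes the proof. ∎

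### D. Proofs of the main results

#### D.1 From resolvents to sharp cutoffs

Let $H(E)=\#\{i:\lambda_i>E\}-nF((E,\infty))$. Define the smoothed statistics

$$Y^\eta(E)=\frac1{2\pi\mathrm i}\int_{\Gamma_E^\eta}T(z,B_E)\,dz,\qquad H^\eta(E)=\frac1{2\pi\mathrm i}\int_{\Gamma_E^\eta}T(z,I)\,dz .$$

For fixed $\eta$, their suprema over $E\in\mathcal I_\tau$ are bounded in $L^p$, by Proposition C.1 and Cauchy's formula.

**Lemma D.1.** *Fix $\kappa\in(0,1/2)$. Let $\mathcal E\subset\mathcal I_\tau$, $2/N\le h\le\eta_0\le\tau$ and $\Lambda\ge1$. Outside an event of probability at most*

$$C\sum_{\eta=2^ih\le\eta_0,\ i\ge0}\Big(1+\frac{\operatorname{diam}\mathcal E}\eta\Big)\Big(\Lambda^{-p}\eta^{p\kappa}+(N\eta)^{1-p/2}\log^pN\Big),\tag{D.1}$$

*the following hold for all $E\in\mathcal E$:*

$$|Y(E,B)-Y^{\eta_0}(E)|\lesssim\Lambda\eta_0^{1/2-\kappa}+Nh^{3/2},\qquad|H(E)-H^{\eta_0}(E)|\lesssim\Lambda h^{-\kappa}+Nh,$$

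$$\sum_i\big(1+|\lambda_i-E|/h\big)^{-3}|u_i^\top B_Eu_i|\lesssim Nh^{3/2}.\tag{D.2}$$

*Proof.* For each $\eta$ in the sum, choose an $\eta$-net of $\mathcal E$ with $O(1+\operatorname{diam}\mathcal E/\eta)$ points. For a net point $E_0$, consider the boxes

$$\{|\operatorname{Re}z-E_0|\le\eta,\ \eta\le\operatorname{Im}z\le2\eta\}\subset\{|\operatorname{Re}z-E_0|\le2\eta,\ \eta/2\le\operatorname{Im}z\le3\eta\}.$$

Put $a=\Lambda\eta^{-1/2-\kappa}$. The function $\Phi(z)=(\log^+|T(z,B_{E_0})/a|)^p$ is subharmonic. It is at most $|T/a|^p$, and it is $O(\log^pN)$ because $|T|\lesssim N^2$. By (A.4) and Proposition B.2,

$$\mathbb E\Phi(z)\lesssim\Lambda^{-p}\eta^{p\kappa}+(N\eta)^{1-p/2}\log^pN$$

on the outer box. The supremum of $\Phi$ on the inner box is at most a constant times its average on the outer box. So the same expression bounds the probability that $|T|>3a$ somewhere on the inner box.

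The same argument applies to $T(z,I)$ with $a=\Lambda\eta^{-1-\kappa}$. Since $\alpha_B$ is Lipschitz, outside an event of probability (D.1) we have

$$|T(E+\mathrm i\eta,B_E)|\lesssim\Lambda\eta^{-1/2-\kappa},\qquad|T(E+\mathrm i\eta,I)|\lesssim\Lambda\eta^{-1-\kappa}\tag{D.3}$$

for all $E\in\mathcal E$ and $h\le\eta\le\eta_0$.

Within the same probability bound, we may assume that the event of Proposition B.2 holds for $(E_0+\mathrm ih,B_{E_0})$ at every point $E_0$ of the $h$-net. Let $|E-E_0|\le h$ and $w_i=(1+|\lambda_i-E|/h)^{-1}$. The spectral decomposition of $\operatorname{Im}G(E_0+\mathrm ih)$ gives

$$\sum_iw_i^2\lesssim Nh,\qquad\sum_iw_i^4(u_i^\top B_{E_0}u_i)^2\lesssim Nh^2 .$$

The Cauchy–Schwarz inequality and $B_E-B_{E_0}=O(h)I$ now give (D.2).

It remains to remove the smoothing at height $h$. The function $T(\cdot,B_E)$ is the Stieltjes transform of a signed measure $\upsilon$ on $[0,\infty)$ of total mass zero, and $Y(E,B)=\upsilon((E,\infty))$. Direct integration gives

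$$Y^h(E)=\int\Big(\frac12+\frac1\pi\arctan\frac{x-E}h\Big)\upsilon(dx).$$

For real $x$,

$$\mathbb 1_{x>0}-\frac12-\frac1\pi\arctan\frac xh=\frac h\pi\operatorname{Re}\frac1{x-\mathrm ih}+O\big((1+|x|/h)^{-3}\big).$$

Therefore

$$|Y(E,B)-Y^h(E)|\lesssim h|T(E+\mathrm ih,B_E)|+\int\big(1+|x-E|/h\big)^{-3}|\upsilon|(dx).$$

The empirical part of the last integral is bounded by (D.2). The measure $\nu_{B_E}$ has total variation $O(N)$, and its density is $O(N|x-E|)$ within distance $\tau$ of $E$. So it contributes $O(Nh^2)$.

For $H$, the corresponding integral is $O(Nh)$. Integrating (D.3) over $[h,\eta_0]$ finishes the proof. ∎

We next pass from energy cutoffs to index cutoffs. Suppose that $h\log N\to0$, that (D.2) holds at $\gamma_k$, and that $|H(\gamma_k\pm h\log N)|\lesssim Nh$. Since $\rho\gtrsim1$, for large $N$ fewer than $k$ eigenvalues exceed $\gamma_k+h\log N$, and more than $k$ exceed $\gamma_k-h\log N$. Thus $P_k-\mathbb 1_{(\gamma_k,\infty)}(S)$ involves only eigenvalues within $h\log N$ of $\gamma_k$. Because $\Theta(k,B)=\Theta(k,B_{\gamma_k})$, (D.2) gives

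$$|\Theta(k,B)-Y(\gamma_k,B)|\lesssim Nh^{3/2}\log^3N .\tag{D.4}$$

This holds for any choice of eigenvectors when eigenvalues coincide.

#### D.2 Proofs of Theorems 2.1 and 2.2

In Theorem 2.1, normalize so that $\operatorname{tr}B=0$ and $s_B=1$. In both theorems it suffices to argue along a further subsequence of an arbitrary subsequence. By the theorems of Arzelà–Ascoli and Montel, we may assume that $\alpha_B$, $\mu$ and $\sigma$ converge for $I$ and for the finitely many matrices under consideration. In Theorem 2.1 we may also assume that each $\gamma_k$ converges.

By Proposition C.1 and Cauchy's formula, $T(\cdot,B)$ and $T(\cdot,I)$ are tight as random analytic functions on $\mathbb C\setminus[0,\infty)$, and they converge jointly to Gaussian ones. For fixed $\eta_0$, the process $Y^{\eta_0}$ therefore converges in $C(\mathcal I)$ to a Gaussian process. Its mean and covariance are the limits of the truncated integrals of Section A. These approach $\lim\mathfrak m$ and $\lim\mathfrak c$ as $\eta_0\to0$.

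Apply Lemma D.1 with $\kappa=1/5$, $\Lambda=1$ and $h=N^{-2/3-\varepsilon}$, for a small $\varepsilon>0$. Then $Nh^{3/2}\log^3N\to0$ and $h^{-1/5}\le Nh\to\infty$.

- For Theorem 2.1, take $\mathcal E=[\gamma_k-h\log N,\gamma_k+h\log N]$. For every $p>2$, the probability (D.1) is $O(\eta_0^{2/5})+o(1)$.
- For Theorem 2.2, take $\mathcal E=\mathcal I_\tau$. The probability (D.1) is $O\big(\eta_0^{1/5}+h^{-1}(Nh)^{1-p/2}\log^pN\big)$. The second term tends to zero if $\varepsilon$ is small, because $p>6$.

Since $\sup|H^{\eta_0}|=O_{\mathbb P}(1)$, estimate (D.4) applies outside a further event of probability $o(1)$. So $\Theta$ and $Y$ are approximated in probability by $Y^{\eta_0}$, as first $n\to\infty$ and then $\eta_0\to0$. The approximation is at $\gamma_k$ in the first case and uniform on $\mathcal I$ in the second.

This proves the joint convergence in Theorem 2.1. In Theorem 2.2 it gives the comparison of $\Theta$ with $Y$, finite-dimensional convergence, and asymptotic equicontinuity. These imply the stated weak convergence.

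The upper bounds on $\mathfrak m$ and $\mathfrak c$ were proved in Section A. It remains to bound the variance below. Suppose that $\gamma_k\to E$ and $\mathfrak c(\gamma_k,\gamma_k;B,B)\to0$ along a subsequence as above. By equicontinuity, $\mathfrak c(E,E;B,B)\to0$.

The limit of $\sigma$ is a covariance kernel. Apply the Cauchy–Schwarz inequality on truncated contours, and then remove the truncation by Lemma A.2. For every fixed $\eta\in(0,1)$ this gives

$$\oint_{\Gamma_E}\sigma(z,E+\mathrm i\eta;B_E,B_E)\,dz\to0 .$$

By (A.5), the modulus of this integral is at least $a_E\log(1/\eta)-C$, where $a_E\gtrsim1$. For small $\eta$ this is a contradiction. ∎

#### D.3 Proof of Theorem 2.3

Normalize so that $\operatorname{tr}B=0$ and $s_B=1$, and take $p>10r+20$. Apply Lemma D.1 with $\mathcal E=\mathcal I_\tau$, $\eta_0=\tau$, $\kappa=1/5$, $h=N^{-0.7}$ and $1\le\Lambda\le N^{0.1}$. The probability (D.1) is $O(\Lambda^{-p})$, and so is the probability that $\sup(|Y^\tau|+|H^\tau|)>\Lambda$.

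Outside these events $|H|\lesssim Nh$, so (D.4) applies, and both suprema in (2.2) are $O(\Lambda)$. They are always $O(N)$. Integrating the tail bound proves (2.2).

We have $s_{\Pi_l-\Pi_{l'}}^2\le|l-l'|/N$. By linearity and (2.2) with $r=4$,

$$\mathbb E\sup_{E\in\mathcal I}|Y(E,\Pi_l)-Y(E,\Pi_{l'})|^4\lesssim(|l-l'|/n)^2,$$

and the same bound holds for $\Theta$. Kolmogorov's chaining argument gives asymptotic equicontinuity in $l/n$, uniformly in the cut. Theorem 2.2, applied on finite grids of values of $l/n$, then gives the remaining claims. ∎

#### D.4 Proof of Corollary 2.4

By definition,

$$\operatorname{tr}\mathbb 1_{(E,\infty)}(S)B-\nu_B((E,\infty))=Y(E,B)+\alpha_B(E)H(E).$$

Integrating against $\varpi$ and applying Theorem 2.2 proves (i).

In (ii), the rank condition gives $|\alpha_B(E)|\lesssim\|B\|_*/N\lesssim N^{-\varepsilon/2}s_B$. Lemma D.1 with $\mathcal E=\{E\}$, $h=N^{-1+\varepsilon/4}$, $\kappa=\varepsilon/4$, $\eta_0=\tau$ and $\Lambda=\log N$ gives $H(E)=O_{\mathbb P}(N^{\varepsilon/4}\log N)$. The second term above is thus $o_{\mathbb P}(s_B)$. The CLT for $Y(E,B)$ and the lower bound on its variance follow from Section D.2, with $E$ in place of $\gamma_k$. ∎

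#### D.5 Proof of Example 1

Since $MB=B/(b-z)$ and $\operatorname{tr}B=0$, we have $\nu_B=0$, $\alpha_B=0$, $\omega=0$, $D=-b(b-z)^{-2}B$ and $\langle DL'\rangle=0$.

Let $F_c$ be the Marchenko–Pastur law and $m_c$ its Stieltjes transform. Then $(b-z)^{-1}\to m_c$ and $\|L-bm_cI\|_F=o(\sqrt N)$. Because $\mathcal K(I,B)=\kappa_4\operatorname{tr}B=0$, we get $\mu\to0$.

From now on $b$ denotes its limit, and primes denote evaluation at $w$. Then

$$\sigma\to c\,bb'm_c^2m_c'^2\Big(\frac2{1-c\,bb'm_cm_c'}+\kappa_4\varrho\Big).$$

The relations $m_c(b-z)=1$ and $b(1+cm_c)=1$ give

$$\frac{c\,bb'm_c^2m_c'^2}{1-c\,bb'm_cm_c'}=\frac{m_c-m_c'}{z-w}-m_cm_c',\qquad c\,bm_c^2=-\int\frac{x-1}{x-z}\,dF_c(x).$$

The first expression is the covariance of $(x-z)^{-1}$ and $(x-w)^{-1}$ under $F_c$. Lemma A.2 justifies passing to the limit in the contour integrals, which turn these two functions into indicators. The resulting covariance is (2.3), and Theorem 2.2 applies. ∎
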